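\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\bf Orbital stability of cnoidal waves in the cubic defocusing
NLS equation: a proof by sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gallay and Pelinovsky proved that every cnoidal wave of the
one-dimensional cubic defocusing NLS equation is orbitally stable in
$H^2$ under perturbations whose period is any multiple of that of the
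wave. We give a short and elementary proof of their theorem, including
the bounds on the modulation parameters. The main step is a pointwise
identity, valid at all amplitudes, which turns the second variation of
a conserved functional into a sum of four squares. No spectral theory,
continuation argument, or computation with elliptic functions is needed.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper is concerned with the cubic defocusing nonlinear
Schr\"odinger (NLS) equation
\begin{equation}
\label{nls}
i\psi_t + \psi_{xx} - |\psi|^2\psi = 0, \qquad \psi(x,t) \in \C,
\quad (x,t) \in \R^2,
\end{equation}
and with its standing waves $u_0(x)e^{-it}$ whose profile is real and
periodic. Up to translations, these {\em cnoidal waves} are given by
\[
u_0(x) = \sqrt{1-\E}\;\mathrm{sn}\biggl(x\sqrt{\frac{1+\E}{2}}\,,\,
\sqrt{\frac{1-\E}{1+\E}}\biggr), \qquad 0 < \E < 1.
\]
We denote the minimal period of $u_0$ by $2T_0$. All we need to know
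about $u_0$ is that it is odd, positive on $(0,T_0)$, and satisfies
\begin{equation}
\label{wave}
u_0'' = -(1-u_0^2)u_0, \qquad (u_0')^2 = b - u_0^2 + \tfrac12 u_0^4,
\qquad u_0^2 \le 1-\E,
\end{equation}
where $b = \frac12(1-\E^2)$.

Gallay and Haragus \cite{GH} proved by the energy method that these
waves are orbitally stable among solutions satisfying
$\psi(x+T_0,t) = -\psi(x,t)$; see also \cite{GLT}. The energy method
breaks down for {\em subharmonic} perturbations, of period $2NT_0$,
because the Hessian of the energy acquires more and more negative
directions as $N$ grows. Bottman, Deconinck and Nivala \cite{BDN} had
the idea of adding a higher-order conserved quantity to the energy.
They studied the resulting Hessian, for complex profiles as well, by
evaluating it on squared eigenfunctions of the Lax pair. Recent work on
the Korteweg--de Vries and Benjamin--Ono equations \cite{BR,CGP} also
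obtains positivity from complete families of eigenfunctions. A further
possible route is through the global Birkhoff coordinates of
\cite{GK}, whose construction rests on the inverse spectral theory of
the Zakharov--Shabat operator.

The work closest to ours is that of Gallay and Pelinovsky \cite{GP1},
who proved subharmonic stability of the cnoidal waves by PDE methods.
The Hessian splits into two blocks, acting on the real and imaginary
parts of the perturbation. They wrote the imaginary block as a sum of
squares, but found no such formula for the real block on the whole
space of perturbations. Its positivity was established instead by
combining Floquet--Bloch perturbation theory at small amplitude,
intertwining relations between commuting flows, a description of the
bounded solutions of four linear differential equations, identities for
elliptic integrals, and a continuation in $\E$. Our purpose is to
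replace all of these steps by one identity, which supplies the missing
sum of squares.

From now on we fix $\E \in (0,1)$ and $T = 2NT_0$, where $N \ge 1$ is an
integer. We write $H^m$ for $H^m_{\rm per}(0,T)$ and $\|\cdot\|$ for the
norm of $L^2(0,T)$. Integrals are taken over $(0,T)$, and all constants
depend only on $\E$ and $T$. For $\psi \in H^2$, let
\begin{equation}
\label{Fj}
F(\psi) = \psi_{xx} + (1-|\psi|^2)\psi, \qquad
j(\psi) = \im(\bar\psi\psi_x).
\end{equation}
Our Lyapunov functional is
\begin{equation}
\label{Lambda}
\Lambda(\psi) = \|F(\psi)\|^2 + \|j(\psi)\|^2 - G(|\psi|^2),
\end{equation}
where
\[
G(\rho) = \int \Bigl[\tfrac14\rho_x^2 + \tfrac12\rho^3 - \rho^2
+ b\rho\Bigr] \dd x.
\]
It is invariant under translations and phase rotations, and it is
conserved by the flow of \eqref{nls}. The conservation law is classical,
and we verify it in Appendix~\ref{app}.

\begin{remark}
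Put $\rho = |\psi|^2$. Since
$j(\psi)^2 = \rho|\psi_x|^2 - \frac14\rho_x^2$, an integration by parts
gives
\[
\Lambda(\psi) = \int \Bigl[|\psi_{xx}|^2 + (3\rho-2)|\psi_x|^2
+ \tfrac12\rho_x^2 + \tfrac12\rho^3 - \rho^2 + (1-b)\rho\Bigr] \dd x.
\]
Thus $\Lambda$ is the functional $\Lambda_{c=2}$ of \cite{GP1}, plus the
constant $T$. The advantage of the form \eqref{Lambda} is that each of
its three terms is separately stationary at $u_0$.
\end{remark}

To describe $\Lambda$ near $u_0$, we need the Schr\"odinger operators
\[
L_+ = -\partial_x^2 + 3u_0^2 - 1, \qquad L_- = -\partial_x^2 + u_0^2 - 1,
\]
which satisfy $L_+u_0' = L_-u_0 = 0$, and the first-order operators
\begin{equation}
\label{Z}
Z_+u = \frac{u_0'u_x - u_0''u}{1-u_0^2}, \qquad
Z_-v = u_0v_x - u_0'v.
\end{equation}
The coefficients of $Z_+$ are smooth and periodic, because
$1-u_0^2 \ge \E$. The following statement is the heart of the paper.

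\begin{proposition}
\label{prop-squares}
For $w = u+iv \in H^2$, with $u$ and $v$ real, define
\begin{equation}
\label{q}
q(w) = \|L_+u - u_0Z_+u\|^2 + \|Z_+u\|^2 + \|L_-v\|^2 + \|Z_-v\|^2.
\end{equation}
Then, for $\|w\|_{H^2} \le 1$,
\begin{equation}
\label{expansion}
\Lambda(u_0+w) - \Lambda(u_0) = q(w) + \mathcal{O}(\|w\|_{H^2}^3).
\end{equation}
Moreover, $q(w) = 0$ if and only if $w$ is a real linear combination of
$u_0'$ and $iu_0$.
\end{proposition}

\begin{remark}
The last two squares in \eqref{q} are those of \cite[Lemma~4.1]{GP1};
the new part is the first two. In \cite[Lemma~4.3]{GP1}, the Wronskian
$u_0'u_x - u_0''u$ is divided by $u_0'$, and the resulting formula holds
only if $u$ vanishes at every zero of $u_0'$. With the denominator
$1-u_0^2$ there is no restriction on $u$.
\end{remark}

From Proposition~\ref{prop-squares} we deduce the stability theorem.

\begin{theorem}
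\label{thm}
Let $\E \in (0,1)$ and let $T$ be any positive integer multiple of
$2T_0$. There are constants $\delta_0, C_* > 0$ with the following
property. If $\psi_0 \in H^2$ and
$d := \|\psi_0-u_0\|_{H^2} \le \delta_0$, and if $\psi$ is the global
solution of \eqref{nls} with initial value $\psi_0$, then there exist
$\xi,\theta \in C^1(\R,\R)$ such that, for all $t \in \R$,
\begin{equation}
\label{bounds}
\|e^{i(t+\theta(t))}\psi(\cdot+\xi(t),t) - u_0\|_{H^2} \le C_*d,
\qquad |\dot\xi(t)| + |\dot\theta(t)| \le C_*d.
\end{equation}
\end{theorem}

Given $\epsilon > 0$, both quantities in \eqref{bounds} are at most
$\epsilon$ as soon as $d \le \delta := \min(\delta_0,\epsilon/C_*)$.
Reducing $\theta$ modulo $2\pi$, we obtain the full statement of
\cite[Theorem~1.8]{GP1}, with $\delta$ proportional to $\epsilon$ for
small $\epsilon$.

\begin{remark}
\label{rem-cauchy}
The only result on \eqref{nls} that we use without proof is its standard
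global well-posedness (see, e.g., \cite{Bou}): for each integer $m \ge 2$
and each $\psi_0 \in H^m$, there is a unique solution
$\psi \in C(\R,H^m) \cap C^1(\R,H^{m-2})$, and for each $t$ the map
$\psi_0 \mapsto \psi(\cdot,t)$ is continuous in $H^m$.
\end{remark}

In Section~\ref{sec:expansion} we expand $\Lambda$ to second order at
$u_0$. Section~\ref{sec:squares} contains the pointwise identity and
completes the proof of Proposition~\ref{prop-squares}.
Theorem~\ref{thm} is proved in Section~\ref{sec:stability}, and the
conservation of $\Lambda$ in Appendix~\ref{app}.

\section{Expansion of $\Lambda$ at the periodic wave}
\label{sec:expansion}

Here we show that $u_0$ is a critical point of $\Lambda$ and compute the
second variation. As in the study of the black soliton in \cite{GP2},
it is convenient to work with the variation of $|\psi|^2$.

\begin{lemma}
\label{lem-expansion}
For $w = u+iv$ with $\|w\|_{H^2} \le 1$, we have
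\begin{align}
\nonumber
\Lambda(u_0+w) - \Lambda(u_0) \,&=\, \|L_+u\|^2
- \int \bigl[u_0^2u_x^2 + (5u_0^4-3u_0^2)u^2\bigr] \dd x \\
\label{second}
&\quad\, + \|L_-v\|^2 + \|Z_-v\|^2 + \mathcal{O}(\|w\|_{H^2}^3).
\end{align}
\end{lemma}

\begin{proof}
Let $\eta = |u_0+w|^2 - u_0^2 = 2u_0u + |w|^2$. We have
$F(u_0) = j(u_0) = 0$ and
\begin{align}
\label{Fexp}
F(u_0+w) \,&=\, -L_+u - iL_-v - (u_0|w|^2 + \eta w), \\
\nonumber
j(u_0+w) \,&=\, Z_-v + (uv_x - vu_x).
\end{align}
Since $H^2 \subset L^\infty$, the terms in parentheses are
$\mathcal{O}(\|w\|_{H^2}^2)$ in $L^2$. The first two terms of
\eqref{Lambda} therefore contribute
$\|L_+u\|^2 + \|L_-v\|^2 + \|Z_-v\|^2 + \mathcal{O}(\|w\|_{H^2}^3)$.

By \eqref{wave}, the function $\rho_0 = u_0^2$ satisfies
\[
\tfrac12\rho_0'' = (u_0')^2 + u_0u_0''
= \tfrac32\rho_0^2 - 2\rho_0 + b,
\]
which is the Euler--Lagrange equation of $G$. Hence
\begin{align*}
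G(\rho_0+\eta) - G(\rho_0) \,&=\, \int \Bigl[\tfrac14\eta_x^2
+ \bigl(\tfrac32u_0^2-1\bigr)\eta^2 + \tfrac12\eta^3\Bigr] \dd x \\
&=\, \int \bigl[((u_0u)_x)^2 + (6u_0^4-4u_0^2)u^2\bigr] \dd x
+ \mathcal{O}(\|w\|_{H^2}^3).
\end{align*}
As $((u_0u)_x)^2 = u_0^2u_x^2 + (u_0^2-u_0^4)u^2 + (u_0u_0'u^2)_x$, the
last integral equals the one in \eqref{second}.
\end{proof}

\section{Representation of $\Lambda''(u_0)$ as a sum of squares}
\label{sec:squares}

We now prove Proposition~\ref{prop-squares}. In the spirit of Legendre's
classical treatment of the second variation, we complete the squares in
the first line of \eqref{second} by adding a total derivative. Set
\[
s = \frac{u_0'}{1-u_0^2}, \qquad \text{so that} \qquad
Z_+u = su_x + u_0u.
\]

\begin{lemma}
\label{lem-identity}
Every real-valued $u \in H^2$ satisfies, almost everywhere,
\begin{align}
\nonumber
&(1+u_0^2)(Z_+u)^2 - 2u_0(Z_+u)(L_+u) + u_0^2u_x^2
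+ (5u_0^4-3u_0^2)u^2 \\
\label{identity}
&\hspace{4cm} = \bigl(u_0s\,u_x^2 + 2u_0^2\,uu_x\bigr)_x.
\end{align}
\end{lemma}

\begin{proof}
From \eqref{wave} we get $s' = -u_0 + 2u_0s^2$. Together with
$u_0' = (1-u_0^2)s$, this gives
\begin{equation}
\label{riccati}
(u_0s)' = (1+u_0^2)s^2 - u_0^2.
\end{equation}
Substituting $Z_+u = su_x + u_0u$ and $-L_+u = u_{xx} + (1-3u_0^2)u$, we
find that the left-hand side of \eqref{identity} equals
\begin{align*}
&2u_0s\,u_xu_{xx} + 2u_0^2\,uu_{xx}
+ \bigl[(1+u_0^2)s^2 + u_0^2\bigr]u_x^2 \\
&\qquad + 2u_0s\bigl[(1+u_0^2) + (1-3u_0^2)\bigr]uu_x \\
&\qquad + u_0^2\bigl[(1+u_0^2) + 2(1-3u_0^2) + (5u_0^2-3)\bigr]u^2.
\end{align*}
The coefficient of $u_x^2$ is $(u_0s)' + 2u_0^2$, by \eqref{riccati}.
That of $uu_x$ is $4u_0s(1-u_0^2) = (2u_0^2)'$, and that of $u^2$ is
zero. This is exactly the right-hand side of \eqref{identity}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-squares}]
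The right-hand side of \eqref{identity} is the derivative of a periodic
$H^1$ function, so its integral vanishes. Therefore
\begin{align*}
&\|L_+u\|^2 - \int \bigl[u_0^2u_x^2 + (5u_0^4-3u_0^2)u^2\bigr] \dd x \\
&\qquad = \int \bigl[(L_+u)^2 - 2u_0(Z_+u)(L_+u)
+ (1+u_0^2)(Z_+u)^2\bigr] \dd x \\
&\qquad = \|L_+u - u_0Z_+u\|^2 + \|Z_+u\|^2,
\end{align*}
and \eqref{expansion} follows from Lemma~\ref{lem-expansion}.

Next, $q(w) = 0$ if and only if $L_+u = Z_+u = 0$ and $L_-v = Z_-v = 0$.
By \eqref{Z}, the first pair of equations says that $u$ solves the same
second-order linear equation as $u_0'$, and that the Wronskian of these
two solutions vanishes. This means $u \in \R u_0'$. In the same way, the
second pair means $v \in \R u_0$.
\end{proof}

\begin{remark}
Being pointwise, \eqref{identity} can also be integrated over $\R$ when
$u \in H^2(\R)$. So the second variation is nonnegative on the line as
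well, as was shown in \cite[Proposition~1.5]{GP1}.
\end{remark}

\section{Proof of orbital stability}
\label{sec:stability}

It remains to derive Theorem~\ref{thm}. We follow the usual Lyapunov
argument, but read off the modulation parameters from the phases of two
Fourier coefficients. This device is known in the numerical study of
flows with symmetry as the first Fourier mode slice \cite{BCDS}. It
makes $\xi$ and $\theta$ explicit, so that neither the implicit function
theorem nor modulation equations are needed.

Let $\ell = \pi/T_0$ and $\sigma = \int u_0(x)\sin(\ell x)\dd x$. Both
factors in this integral are odd, $2T_0$-periodic and positive on
$(0,T_0)$, so $\sigma > 0$. Define two bounded linear functionals on
$L^2(0,T)$ by
\[
a_\pm(f) = \frac{\pm i}{\sigma}\int f(x)e^{\mp i\ell x}\dd x.
\]
Since $u_0$ is odd and $e^{i\ell x}$ is $T$-periodic, we have, for
$T$-periodic $f$,
\begin{equation}
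\label{a}
a_\pm(u_0) = 1, \quad a_\pm(u_0') = \pm i\ell, \quad
a_\pm\bigl(e^{i\theta}f(\cdot+\xi)\bigr)
= e^{i(\theta\pm\ell\xi)}a_\pm(f).
\end{equation}
The modulated perturbation will belong to the closed real subspace
\[
X = \{w \in H^2 \,:\, a_+(w) \in \R, \ a_-(w) \in \R\}.
\]

\begin{lemma}
\label{lem-coercive}
There exist $\kappa > 0$ and $r \in (0,1]$ such that every $w \in X$
with $\|w\|_{H^2} \le r$ satisfies
\[
\Lambda(u_0+w) - \Lambda(u_0) \ge \kappa\|w\|_{H^2}^2
\qquad \text{and} \qquad |a_\pm(w)| \le \tfrac12.
\]
\end{lemma}

\begin{proof}
For real $\alpha,\beta$, we have
$a_\pm(\alpha u_0' + i\beta u_0) = i(\beta\pm\ell\alpha)$, and these two
numbers are both real only if $\alpha = \beta = 0$. By
Proposition~\ref{prop-squares}, $q$ is thus positive on
$X \setminus \{0\}$. Moreover, \eqref{q} shows that $q^{1/2}$ is a
continuous seminorm on $H^2$, regarded as a real space, and that
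\begin{equation}
\label{elliptic}
\|w\|_{H^2} \le C\bigl(q(w)^{1/2} + \|w\|_{H^1}\bigr),
\end{equation}
because $L_+u - u_0Z_+u$ and $L_-v$ equal $-u_{xx}$ and $-v_{xx}$ up to
terms of lower order.

Suppose that $w_n \in X$, $\|w_n\|_{H^2} = 1$ and $q(w_n) \to 0$. A
subsequence converges in $H^1$, by compactness, and then in $H^2$, by
\eqref{elliptic} applied to $w_n - w_m$. Its limit is a nonzero element
of $X$ at which $q$ vanishes, which is impossible. Hence
$q(w) \ge 2\kappa\|w\|_{H^2}^2$ on $X$ for some $\kappa > 0$. In view of
\eqref{expansion} and the boundedness of $a_\pm$, it suffices to take
$r$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
The function $\Psi(t) = e^{it}\psi(\cdot,t)$ belongs to
$C(\R,H^2) \cap C^1(\R,L^2)$ and solves $\Psi_t = iF(\Psi)$. In
particular, $a_\pm(\Psi(t))$ are $C^1$ functions of $t$. If $\delta_0$ is
small, then $|a_\pm(\psi_0) - 1| \le Cd \le \frac12$. Let $J$ be the
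largest open interval containing $0$ on which neither of these two
functions vanishes. On $J$ they have $C^1$ arguments $\gamma_\pm(t)$,
which we normalize so that $|\gamma_\pm(0)| \le Cd$. For $t \in J$,
define
\[
\theta = -\frac{\gamma_+ + \gamma_-}{2}, \qquad
\xi = -\frac{\gamma_+ - \gamma_-}{2\ell}, \qquad
w(t) = e^{i\theta(t)}\Psi(t)(\cdot+\xi(t)) - u_0.
\]
Then $w \in C(J,H^2)$. Since $\theta\pm\ell\xi = -\gamma_\pm$, the
relations \eqref{a} give
\begin{equation}
\label{slice}
1 + a_\pm(w(t)) = |a_\pm(\Psi(t))|,
\end{equation}
so that $w(t) \in X$. Also, as $u_0$ is smooth,
\[
\|w(0)\|_{H^2} \le d + \|e^{i\theta(0)}u_0(\cdot+\xi(0)) - u_0\|_{H^2}
\le Cd.
\]

Whenever $\|w(t)\|_{H^2} \le r$, Lemma~\ref{lem-coercive}, the invariance
and conservation of $\Lambda$, and \eqref{expansion} yield
\[
\kappa\|w(t)\|_{H^2}^2 \le \Lambda(u_0+w(t)) - \Lambda(u_0)
= \Lambda(\psi_0) - \Lambda(u_0) \le Cd^2.
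\]
So there is a constant $C_1$ such that $\|w(0)\|_{H^2} \le C_1d$, and such
that $\|w(t)\|_{H^2} \le r$ implies $\|w(t)\|_{H^2} \le C_1d$. Choose
$\delta_0$ with $C_1\delta_0 < r$. By continuity,
$\|w(t)\|_{H^2} \le C_1d$ for all $t \in J$. It now follows from
\eqref{slice} and Lemma~\ref{lem-coercive} that
$|a_\pm(\Psi(t))| \ge \frac12$ on $J$. Hence $J$ has no finite endpoint,
and the first bound in \eqref{bounds} holds on $\R$.

Finally, the norm $\|F(\cdot)\|$ is invariant under translations and
phase rotations, so by \eqref{Fexp}
\[
|\dot\gamma_\pm| \le \frac{|a_\pm(\Psi_t)|}{|a_\pm(\Psi)|}
\le C\|F(\Psi)\| = C\|F(u_0+w)\| \le C\|w\|_{H^2} \le Cd.
\]
This gives the second bound in \eqref{bounds}.
\end{proof}

\appendix

\section{Conservation of $\Lambda$}
\label{app}

For completeness, we check that $\Lambda$ is constant along $H^2$
solutions of \eqref{nls}. By Remark~\ref{rem-cauchy} and the continuity
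of $\Lambda$ on $H^2$, it is enough to consider smooth solutions. Let
$\Psi = e^{it}\psi$, write $F = F(\Psi)$, $j = j(\Psi)$,
$\rho = |\Psi|^2$, and set
\[
\mu = \re(\bar\Psi F) = \tfrac12\rho_{xx} - |\Psi_x|^2 + \rho - \rho^2.
\]
The equation $\Psi_t = iF$ implies
\begin{align*}
\rho_t \,&=\, -2j_x, \\
F_t \,&=\, i\bigl[F_{xx} + (1-\rho)F\bigr] - \rho_t\Psi, \\
j_t \,&=\, \re(\bar\Psi F_x - \bar\Psi_xF)
\,=\, \mu_x - 2\re(\bar\Psi_xF)
\,=\, \bigl(\mu - |\Psi_x|^2 - \rho + \tfrac12\rho^2\bigr)_x.
\end{align*}
Integrating by parts, we obtain
\[
\frac{\rm d}{{\rm d}t}\|F\|^2 = -2\int \rho_t\,\mu \dd x, \qquad
\frac{\rm d}{{\rm d}t}\|j\|^2 = \int \rho_t\bigl(\mu - |\Psi_x|^2 - \rho
+ \tfrac12\rho^2\bigr)\dd x.
\]
The sum of these two expressions is
\[
\int \rho_t\bigl(-\tfrac12\rho_{xx} + \tfrac32\rho^2 - 2\rho\bigr)\dd x
= \frac{\rm d}{{\rm d}t}G(\rho),
\]
where we used $\int \rho_t \dd x = 0$. Hence
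$\Lambda(\psi) = \Lambda(\Psi)$ does not depend on $t$.

\end{document}
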